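\documentclass[3p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newproof{pf}{Proof}

\newcommand{\probdef}[1]{\begin{center}\fbox{\parbox{0.8\linewidth}{#1}}\end{center}}
\newcommand{\opt}{\textup{opt}}
\newcommand{\FPT}{\textup{FPT}}
\newcommand{\W}[1]{\textup{W[#1]}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{frontmatter}
\title{An elementary proof that monotone and antimonotone circuit satisfiability are completely inapproximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marx proved that weighted satisfiability of monotone circuits has no fixed-parameter tractable approximation with any computable ratio unless $\FPT=\W{P}$, and that the same holds for antimonotone circuits unless $\FPT=\W{1}$. We give short, self-contained proofs of both results. In the monotone case, perfect hash families are replaced by a step that widens the gap by one and whose analysis is the pigeonhole principle. In the antimonotone case, a few gates are added to a single copy of the given circuit, and the assumption is weakened to $\FPT\neq\W{P}$.
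\end{abstract}

\begin{keyword}
inapproximability \sep fixed-parameter tractability \sep monotone circuits \sep gap amplification
\end{keyword}
\end{frontmatter}

\section{Introduction}

Approximation and parameterization are two ways of coping with an NP-hard optimization problem, and some problems resist even their combination. An \emph{fpt-algorithm} is one that runs in time $f(k)|x|^{O(1)}$ on an instance $x$ with parameter $k$, for some computable $f$. Taking $k$ to be the cost of the desired solution, we may ask for an fpt-algorithm that comes within a factor $\rho(k)$ of this cost \cite{CGG}. A problem is completely inapproximable if this is impossible for every nontrivial computable $\rho$.

The basic examples are finding a lightest satisfying assignment of a monotone circuit and a heaviest one of an antimonotone circuit. For the first problem, Alekhnovich and Razborov \cite{AR} excluded ratio $2$ under a randomized version of the assumption $\FPT\neq\W{P}$. Eickmeyer, Grohe, and Gr\"uber \cite{EGG} excluded polylogarithmic ratios under $\FPT\neq\W{P}$ itself. Both proofs amplify the gap in many layers, using expanders. Marx \cite{Marx} then excluded every ratio for both problems. His monotone proof assumes $\FPT\neq\W{P}$ and rests on the explicit perfect hash families of Alon, Yuster, and Zwick \cite{AYZ}. His antimonotone proof assumes $\FPT\neq\W{1}$. It encodes a clique by Reed--Solomon codes as a solution of a problem called \textsc{Threshold Set}, and then translates the resulting instance into a circuit.

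Perfect hashing has remained the tool of choice. Guruswami, Lin, Ren, and Zheng \cite{GLRZ} run Marx's monotone reduction with other hashing parameters to obtain ratios that grow with the input. Complete inapproximability is also known for \textsc{Set Cover}, that is, for monotone circuits of depth two \cite{KLM,Lin,LZ}, and Guruswami and Ren \cite{GR} give a short proof, again by perfect hashing. These results on \textsc{Set Cover} assume $\FPT\neq\W{1}$, so they do not imply the theorem for $\W{P}$.

Our first result is a proof of the monotone theorem that needs no hashing. Arrange the inputs in $k$ rows, so that an intended solution uses at most one input from each row. Cut a row into two parts, and demand that the circuit stay satisfied after one part or the other is switched off. An intended solution loses nothing. A solution with more than $k$ inputs has two in the same row, and loses one of them if the cut separates the two. Hence making this demand for $O(k\log n)$ cuts, where $n$ is the length of a row, raises the optimum of a no-instance by at least one. We repeat the step as often as the ratio requires. The idea of combining restricted copies of the circuit by a conjunction of disjunctions is Marx's. Telling objects apart by a bit of their names is a standard device, used for instance in \cite{KLM,Lin}.

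Our second result is a direct proof of the antimonotone theorem. We keep Marx's encoding by values of polynomials, which also underlies the threshold graphs of Karthik and Livni-Navon \cite{KN}. The new observation is that the statement ``this candidate is consistent with all the selected values'' is a conjunction of negated inputs. It can therefore be fed straight into an arbitrary monotone circuit. No intermediate problem and no enumeration of sets of code positions is needed, and the theorem follows from $\FPT\neq\W{P}$. To our knowledge this strengthening is new. The assumption cannot be weakened further, since the exact problem lies in $\W{P}$.

The two main results are Theorems~\ref{th:mon} and~\ref{th:anti}. Beyond the hardness of the exact problem, their proofs use only the pigeonhole principle, Bertrand's postulate, and the bound on the number of roots of a polynomial. After each of them we also recover the related results of \cite{Marx} on restricted circuits and on \textsc{Threshold Set}.

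\section{Preliminaries}

\textbf{Parameterized approximation.} We write $[k]=\{1,\dots,k\}$ and denote the optimum of an instance $x$ by $\opt(x)$. As in \cite{Marx}, we rule out the following weak form of approximation, due to Chen, Grohe, and Gr\"uber \cite{CGG}.

\begin{definition}\label{def:cost}
Let $\rho:\mathbb{N}\to\mathbb{R}_{\ge1}$ be computable. An \emph{fpt cost approximation algorithm} with ratio $\rho$ receives a feasible instance $x$ and an integer $k$, runs in time $f(k)|x|^{O(1)}$ for a computable $f$, and behaves as follows.
\begin{itemize}
\item For a minimization problem, it rejects if $k<\opt(x)$ and accepts if $k\ge\opt(x)\rho(\opt(x))$. Here $k\rho(k)$ must be nondecreasing.
\item For a maximization problem, it rejects if $k>\opt(x)$ and accepts if $k\le\opt(x)/\rho(\opt(x))$. Here $k/\rho(k)$ must be nondecreasing and unbounded.
\end{itemize}
A problem is \emph{fpt cost approximable} if it has such an algorithm for some $\rho$.
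\end{definition}

A polynomial-time algorithm with ratio $\rho(\opt(x))$ gives a cost approximation: compare the cost of its output with $k$. An fpt-algorithm that outputs approximate solutions also gives one \cite{CGG,Marx}. Our results therefore exclude both kinds of algorithm. We use the definition only in the following form.

\begin{proposition}\label{prop:gap}
If a problem is fpt cost approximable, then from $k\ge1$ we can compute an integer $K\ge k$ such that an fpt-algorithm with parameter $k$ distinguishes
\begin{itemize}
\item $\opt(x)\le k$ from $\opt(x)>K$, in the case of minimization;
\item $\opt(x)\ge K$ from $\opt(x)<k$, in the case of maximization.
\end{itemize}
\end{proposition}
\begin{pf}
In the first case, choose $K\ge k\rho(k)$ and run the algorithm on $(x,K)$. In the second, choose $K$ with $K/\rho(K)\ge k$ and run it on $(x,k)$. The answers are correct because $k\rho(k)$, respectively $k/\rho(k)$, is nondecreasing.
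\qed\end{pf}

\textbf{Circuits.} A \emph{monotone} circuit consists of input nodes, AND gates, and OR gates. An \emph{antimonotone} circuit is a monotone circuit applied to the negations of its inputs. The size $|C|$ is the number of nodes. The \emph{depth} is the largest number of AND and OR gates on a path, and the \emph{weft} is the largest number of gates of indegree greater than two on a path. We identify an assignment with the set $S$ of inputs that are true, and say that $S$ \emph{satisfies} $C$ if $C(S)=1$.

\probdef{\textsc{Monotone Circuit Satisfiability}\\
Given a monotone circuit $C$, minimize $|S|$ subject to $C(S)=1$.}
\probdef{\textsc{Antimonotone Circuit Satisfiability}\\
Given an antimonotone circuit $C$, maximize $|S|$ subject to $C(S)=1$.}

We freely substitute $0$ for inputs and use gates of indegree one. The obvious simplifications remove these without increasing depth or weft, unless the whole circuit becomes $0$. If a circuit has no nonempty satisfying set, we take its optimum to be $\infty$ in the monotone case and $0$ in the antimonotone case. This is detected by evaluating the circuit on the set of all inputs, respectively on all singletons, so Proposition~\ref{prop:gap} covers such circuits too.

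Both main proofs start where the monotone proof of \cite{Marx} starts: deciding whether a monotone circuit $C$ has $\opt(C)\le k$ is $\W{P}$-complete with parameter $k$ \cite{DF,FG}. For the additional results we use that \textsc{Hitting Set} is $\W{2}$-hard, and that \textsc{Clique} and \textsc{Multicolored Clique} are $\W{1}$-hard \cite{DF,FHRV}, all parameterized by solution size. Throughout, we may assume that $k\ge2$ and that the given instance has at least two inputs or vertices.

\section{Monotone problems}

\begin{thm}\label{th:mon}
If \textsc{Monotone Circuit Satisfiability} is fpt cost approximable, then $\FPT=\W{P}$.
\end{thm}
\begin{pf}
Given a monotone circuit $C$ and an integer $k$, take $K$ from Proposition~\ref{prop:gap}. We show how to decide whether $\opt(C)\le k$. Let $V$ be the set of the $n$ inputs of $C$, named by distinct binary strings of length $\ell=\lceil\log_2 n\rceil$.

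The new circuits have the input set $[k]\times V$, which we view as $k$ rows. Each bit position $j\in[\ell]$ cuts row $i$ into the two parts
\[
H_{i,j}^b=\{(i,v): v[j]=b\},\qquad b\in\{0,1\}.
\]
Define monotone circuits $C_0,C_1,\dots$ by
\begin{align*}
C_0(S)&=C\bigl(\{v:(i,v)\in S\text{ for some }i\}\bigr),\\
C_{t+1}(S)&=\bigwedge_{i\in[k],\;j\in[\ell]}\Bigl(C_t(S\setminus H_{i,j}^0)\vee C_t(S\setminus H_{i,j}^1)\Bigr).
\end{align*}
We claim that for every $t\ge0$,
\begin{enumerate}
\item[(1)] if $\opt(C)\le k$, then $\opt(C_t)\le k$, and
\item[(2)] if $\opt(C)>k$, then $\opt(C_t)>k+t$.
\end{enumerate}

For (1), put the elements of a smallest satisfying set of $C$ into different rows. The resulting set $S$ satisfies $C_0$. For all $i$ and $j$, it is disjoint from $H_{i,j}^0$ or from $H_{i,j}^1$. So if $S$ satisfies $C_t$, then it satisfies $C_{t+1}$.

For (2), the case $t=0$ is clear. Suppose that $\opt(C_t)>k+t$ and that $S$ satisfies $C_{t+1}$. Some subset of $S$ satisfies $C_t$, so $|S|>k$. Hence two elements of $S$ lie in the same row $i$, and their names differ in some position $j$. Then $S\setminus H_{i,j}^0$ and $S\setminus H_{i,j}^1$ are both proper subsets of $S$, and one of them satisfies $C_t$. Thus $|S|>k+t+1$.

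By (1) and (2), applying Proposition~\ref{prop:gap} to $C_K$ decides whether $\opt(C)\le k$. It remains to bound the size of $C_K$. Each step uses $2k\ell$ copies of the previous circuit and $k\ell+1$ new gates, so $|C_K|\le(4k\ell)^K|C_0|$. Since $|C_0|\le(k+1)|C|$ and $\ell^K\le K!\,e^\ell\le 4K!\,n^2$, the circuit $C_K$ can be built in fpt-time.
\qed\end{pf}

The depth of $C_K$ grows with $K$. For the bounded-depth refinements in \cite{Marx}, we make all the cuts at once. This leads to Marx's formula, with projections onto a few bit positions in place of his hash functions. That a few positions suffice to distinguish a few strings is classical; see Bondy \cite{Bondy}.

\begin{corollary}\label{cor:mon}
If \textsc{Monotone Circuit Satisfiability} is fpt cost approximable on circuits of depth $4$, then $\FPT=\W{2}$. There is a function $d$ such that, if it is fpt cost approximable on circuits of weft $2$ and depth at most $d$ of the parameter, then $\FPT=\W{1}$.
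\end{corollary}
\begin{pf}
With the notation above, define for $S\subseteq V$
\[
C'(S)=\bigwedge_{\substack{I\subseteq[\ell]\\|I|\le K^2}}\ \bigvee_{y_1,\dots,y_k\in\{0,1\}^I}
C\bigl(\{v\in S: v|_I\in\{y_1,\dots,y_k\}\}\bigr).
\]
This uses at most $2^\ell\cdot2^{kK^2}\le 2n\cdot2^{kK^2}$ copies of $C$. If $\{v_1,\dots,v_k\}$ satisfies $C$, then it satisfies $C'$: take $y_i=v_i|_I$. Conversely, let $S$ satisfy $C'$ with $|S|\le K$. Form $I$ by choosing, for each pair of elements of $S$, a position where they differ. For this $I$, every argument of $C$ has at most $k$ elements, so $\opt(C)\le k$. Thus Proposition~\ref{prop:gap} applied to $C'$ decides whether $\opt(C)\le k$.

An instance of \textsc{Hitting Set} is a monotone circuit $C$ of depth $2$, and then $C'$ has depth $4$. An instance of \textsc{Multicolored Clique} has a solution exactly when the circuit
\[
C=\bigwedge_{1\le i<j\le k}\ \bigvee_{\substack{uv\text{ an edge}\\u,v\text{ of colors }i,j}}(x_u\wedge x_v)
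\]
has optimum at most $k$. Implement the conjunction over $i<j$ and the disjunctions over $y_1,\dots,y_k$ by binary trees. Then $C'$ has weft $2$ and depth $O(K^3)$, and $K$ is the parameter passed to the approximation algorithm.
\qed\end{pf}

\section{Antimonotone problems}

We first fix the encoding. Given a set $V$ of size $n$ and integers $k\le K$, put $m=\max\{K,\lceil n^{1/k}\rceil\}$. By Bertrand's postulate there is a prime $p$ with $m\le p\le2m$, and it can be found by trial division. Then
\[
p\ge K\qquad\text{and}\qquad n\le p^k\le(2K)^k+4^kn.
\]
Let $P$ be the set of the $p^k$ polynomials of degree less than $k$ over $\F_p$, and identify $V$ with a subset of $P$. Two members of $P$ that agree at $k$ places are equal.

Let $U=\F_p\times\F_p^k$. If $K$ is a computable function of $k$, then $P$ and $U$ can be listed in fpt-time, because $|U|\le p^{2k}$. Polynomials $v_1,\dots,v_k\in P$ define a \emph{curve} of $p$ points,
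\[
\Gamma(v_1,\dots,v_k)=\bigl\{\bigl(a,(v_1(a),\dots,v_k(a))\bigr):a\in\F_p\bigr\}\subseteq U.
\]
For $T\subseteq U$ and $i\in[k]$, the candidates for $v_i$ that are consistent with $T$ form the list
\[
L_i(T)=\{v\in V: v(a)=y_i\text{ for all }(a,y)\in T\}.
\]
If the input $x_{a,y}$ says that $(a,y)\in T$, then membership in a list is a single conjunction of negated inputs:
\begin{equation}\label{eq:list}
v\in L_i(T)\iff\bigwedge_{(a,y)\in U:\ y_i\neq v(a)}\neg x_{a,y}.
\end{equation}

\begin{lemma}\label{lem:list}
If $|T|\ge k$ and all the lists $L_i(T)$ are nonempty, then each has exactly one element.
\end{lemma}
\begin{pf}
Pick $v_i\in L_i(T)$ for each $i$. Then $T\subseteq\Gamma(v_1,\dots,v_k)$, so the points of $T$ have distinct first coordinates. Every member of $L_i(T)$ agrees with $v_i$ at these $|T|\ge k$ places, and hence equals $v_i$.
\qed\end{pf}

\begin{thm}\label{th:anti}
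If \textsc{Antimonotone Circuit Satisfiability} is fpt cost approximable, then $\FPT=\W{P}$.
\end{thm}
\begin{pf}
Given a \emph{monotone} circuit $C$ with input set $V$ and an integer $k$, take $K$ from Proposition~\ref{prop:gap}. For $T\subseteq U$, define
\[
A(T)=C\bigl(L_1(T)\cup\dots\cup L_k(T)\bigr)\ \wedge\ \bigwedge_{i\in[k]}\bigl[L_i(T)\neq\emptyset\bigr].
\]
Unions and nonemptiness are computed by OR gates, so by \eqref{eq:list} this is an antimonotone circuit, and it can be built in fpt-time. We claim that
\begin{enumerate}
\item[(1)] if $\opt(C)\le k$, then $\opt(A)\ge K$, and
\item[(2)] if $\opt(C)>k$, then $\opt(A)<k$.
\end{enumerate}

For (1), let $\{v_1,\dots,v_k\}$ satisfy $C$, with repetitions allowed, and let $T=\Gamma(v_1,\dots,v_k)$. Then $v_i\in L_i(T)$ for every $i$. As $C$ is monotone, $T$ satisfies $A$, and $|T|=p\ge K$.

For (2), suppose that $T$ satisfies $A$ and $|T|\ge k$. By Lemma~\ref{lem:list}, the lists are singletons. Their union has at most $k$ elements and satisfies $C$, a contradiction.

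Thus Proposition~\ref{prop:gap} applied to $A$ decides whether $\opt(C)\le k$.
\qed\end{pf}

The same lemma gives Marx's result for restricted antimonotone circuits.

\begin{corollary}\label{cor:anti}
There is a function $d$ such that, if \textsc{Antimonotone Circuit Satisfiability} is fpt cost approximable on circuits of depth $3$, or on circuits of weft $2$ and depth at most $d$ of the parameter, then $\FPT=\W{1}$.
\end{corollary}
\begin{pf}
Given a graph with vertex set $V$ and an integer $k$, take $K$ from Proposition~\ref{prop:gap} and let
\[
A(T)=\bigwedge_{1\le i<j\le k}\ \bigvee_{(u,v)\text{ adjacent}}\bigl[u\in L_i(T)\text{ and }v\in L_j(T)\bigr].
\]
By \eqref{eq:list}, each bracket is one conjunction of negated inputs, so the depth is $3$. Implementing the outer conjunction by a binary tree gives weft $2$ and depth $O(\log k)$. The curve of a $k$-clique satisfies $A$ and has at least $K$ points. Conversely, if $T$ satisfies $A$ and $|T|\ge k$, then the lists are singletons by Lemma~\ref{lem:list}, and their elements form a $k$-clique. So Proposition~\ref{prop:gap} solves \textsc{Clique}.
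\qed\end{pf}

Finally, we turn to the problem that serves as the intermediate step in \cite{Marx}.

\probdef{\textsc{Threshold Set}\\
Given subsets $B$ of a set $U$, each with a positive integer weight $w(B)$, maximize $|T|$ over the sets $T\subseteq U$ with $|T\cap B|\le w(B)$ for every given $B$.}

The reduction below is a shortened form of Marx's. He introduces a separate constraint for every $k$-set of code positions, whereas one constraint over all positions suffices.

\begin{thm}\label{th:threshold}
If \textsc{Threshold Set} is fpt cost approximable, then $\FPT=\W{1}$.
\end{thm}
\begin{pf}
Given a graph with vertex set $V$ and an integer $k$, take $K$ from Proposition~\ref{prop:gap}, and regard the members of $P\setminus V$ as isolated vertices. The universe is $U$. For each $a\in\F_p$, take the set $\{a\}\times\F_p^k$ with weight $1$. For all $1\le i<j\le k$ and all nonadjacent $u,v\in P$, including $u=v$, take the set
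\[
B_{i,j,u,v}=\{(a,y)\in U: y_i=u(a),\ y_j=v(a)\}
\]
with weight $k-1$. There are at most $p+k^2p^{2k}$ sets, so the instance can be built in fpt-time.

If $v_1,\dots,v_k$ is a clique, then its curve is a solution of size $p\ge K$. Indeed, the curve has one point for each $a$, and $k$ of its points in $B_{i,j,u,v}$ would force $u=v_i$ and $v=v_j$, which are adjacent.

Conversely, take $k$ points of a solution. Their first coordinates are distinct, so by interpolation they lie on a curve $\Gamma(v_1,\dots,v_k)$ with all $v_i\in P$. If $v_i$ and $v_j$ were nonadjacent for some $i<j$, then all $k$ points would lie in $B_{i,j,v_i,v_j}$, exceeding its weight. Hence $v_1,\dots,v_k$ is a clique, and Proposition~\ref{prop:gap} solves \textsc{Clique}.
\qed\end{pf}

\end{document}
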